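# Infinitely many independent slice-torus invariants from cyclic branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iida, Sano, Sato and Taniguchi showed that the slice-torus invariant $q_M$ is not a linear combination of the slice-torus invariants from Khovanov–Rozansky, Heegaard Floer and instanton homology. We show that $q_M$ is the first member of a family, indexed by the primes, that is linearly independent modulo all of those invariants. This remains true on topologically slice knots.

## 1. Introduction

Let $\mathcal C$ be the smooth knot concordance group. A *slice-torus invariant* is a homomorphism $f:\mathcal C\to\mathbb R$ with $f\le g_4$, and with equality on positive torus knots [Li, Le1]. Let $\mathcal F$ be the following family, each member normalized to be slice-torus:

- the Ozsváth–Szabó invariant $\tau$ and the instanton invariants $\tau^\#$ and $\tilde s$;
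- the $\mathfrak{sl}_N$ invariants $s_{\partial w,\alpha}$, for all $N\ge2$, all separable potentials $\partial w$ and all roots $\alpha$ [LL];
- the invariants $\widetilde{ss}_c$, for all prime elements $c$ of all PIDs [SS]. These include Rasmussen's invariant over every field.

### Previous results

Iida and Taniguchi [IT] constructed a slice-torus invariant $q_M$ from the equivariant Seiberg–Witten theory of double branched covers. The theorem we improve is the following.

**Theorem (Iida–Sano–Sato–Taniguchi [ISST]).** *We have $q_M(9_{42})=-1$, while $f(9_{42})=0$ for all $f\in\mathcal F$. Hence $q_M\notin\operatorname{span}\mathcal F$.*

Thus $\operatorname{span}\mathcal F$ has codimension at least one in the span of all slice-torus invariants. I know of no better bound in the literature.

Related work concerns *squeezed* knots, on which all slice-torus invariants agree [FLL1]. Iida and Suzuki [IS] used $q_M$ to find further non-squeezed knots. Lewark [Le2] found infinitely many topologically slice knots that are independent modulo squeezed knots, using a Khovanov-theoretic homomorphism that is not a slice-torus invariant. For independence results within $\mathcal F$, see [Le1, LL].

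### New results

For a prime $p$, let $\theta^{(p)}$ be Baraglia's invariant [Ba]. It comes from the $\mathbb Z_p$-equivariant Seiberg–Witten theory of the $p$-fold branched cover, and it is subadditive but not additive. Put
$$\mathcal Q_p=\{\text{slice-torus invariants }\phi\text{ with }\phi\le\theta^{(p)}\}.$$
By [IT, Theorem 1.11], $q_M\in\mathcal Q_2$. Every $\mathcal Q_p$ is nonempty (Lemma 2.1).

**Theorem A.** *Let $P_0$ and $P_1$ be disjoint finite sets of primes. There is a knot $K$ with $g_4(K)\le1$ such that*

1. *$f(K)=0$ for every $f\in\mathcal F$;*
2. *$\phi(K)=0$ for every $p\in P_0$ and every $\phi\in\mathcal Q_p$;*
3. *$\phi(K)=1$ for every $p\in P_1$ and every $\phi\in\mathcal Q_p$.*

*There is also a topologically slice knot satisfying (1)–(3).*

**Corollary B.** *Choose any $\phi_p\in\mathcal Q_p$ for each odd prime $p$. Let $\mathcal V$ be the real span of $\mathcal F$ together with all homomorphisms $\mathcal C\to\mathbb R$ that are invariant under topological concordance. Then*
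$$q_M,\ \phi_3,\ \phi_5,\ \phi_7,\ \dots$$
*are linearly independent modulo $\mathcal V$. In particular, $\operatorname{span}\mathcal F$ has infinite codimension in the span of all slice-torus invariants.*

**Corollary C.** *There is a subgroup $\mathbb Z^\infty\subset\mathcal C$ of topologically slice knots on which all of $\mathcal F$ vanishes, such that every nonzero element has a nonzero slice-torus invariant. No nonzero element of this subgroup is squeezed.*

For odd $p$, we obtain elements of $\mathcal Q_p$ from the Hahn–Banach theorem. We do not claim that they are unique or integer-valued. The results hold for every choice.

The knots in Theorem A come from an unknot and an annulus linking it $\ell$ times, by adding two highly twisted bands. For the relevant primes $p$, we show that the $p$-fold branched cover has one-dimensional $\widehat{HF}$ in its canonical spin structure. This forces every $\phi\in\mathcal Q_p$ to equal a normalized signature, and that signature detects whether $p$ divides $\ell$. No computer calculation is used.

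## 2. Preliminaries

Links and surfaces are oriented, and bands respect orientations. The two edges of a band are oppositely oriented, so a right-handed full twist in a band consists of two negative crossings. Every slice-torus invariant $f$ has the following properties [Li, Le1].

**(S1)** Changing a positive crossing to a negative one does not increase $f$. Hence inserting a right-handed full twist in a band does not increase $f$, and inserting a left-handed one does not decrease it.

**(S2)** On a strongly quasipositive knot, $f$ equals the Seifert genus.

The invariant $\theta^{(p)}$ is a subadditive concordance invariant with $0\le\theta^{(p)}\le g_4$ [Ba, §4]. It equals $g_4$ on quasipositive knots, for every prime $p$ [IT, §1].

**Lemma 2.1.** *The set $\mathcal Q_p$ is nonempty.*

*Proof* (compare [FLL2]). The function $\bar\theta(x)=\lim_n\theta^{(p)}(nx)/n$ is at most $\theta^{(p)}(x)$, and it extends to a sublinear function on $\mathcal C\otimes\mathbb Q$.

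List the positive torus knots as $T_1,T_2,\dots$, and put $x_k=T_1\#\cdots\#T_k$. Positive multiples of $x_k$ are quasipositive, so $\bar\theta(x_k)=\sum_{i\le k}g_4(T_i)$. By Hahn–Banach there is a homomorphism $\psi_k\le\bar\theta$ with $\psi_k(x_k)=\bar\theta(x_k)$. Since $\psi_k\le g_4$, this forces $\psi_k(T_i)=g_4(T_i)$ for $i\le k$.

The group $\mathcal C$ is countable and $|\psi_k|\le g_4$, so a subsequence of $(\psi_k)$ converges pointwise. Its limit lies in $\mathcal Q_p$. ∎

### Branched covers

Let $\Sigma_p(L)$ be the $p$-fold cyclic branched cover of a link $L$. Write $L$ as the oriented regular zero set of a function $u:S^3\to\mathbb C$. Such a function is unique up to homotopy through such functions. Then
$$\Sigma_p(L)=\{(x,z)\in S^3\times\mathbb C: z^p=u(x)\}.$$
This level set has a trivialized normal bundle, so it inherits a spin structure $\mathfrak s_0$. In the same way, the cyclic cover of $S^3\times I$ branched along a link cobordism has a spin structure that restricts to $\mathfrak s_0$ at both ends.

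The structure $\mathfrak s_0$ is invariant under deck transformations. For a knot there is only one invariant spin$^c$ structure, because the deck group fixes no nonzero element of $H_1$. So $\mathfrak s_0$ is the distinguished spin$^c$ structure of [Ba].

Let $\sigma_p(L)=\sum_{j=1}^{p-1}\sigma_L(e^{2\pi ij/p})$ be the sum of Levine–Tristram signatures. It is the signature of the $p$-fold cover of $B^4$ branched along any surface bounded by $L$ [Vi]. The positive trefoil has $\sigma_2=-2$.

**Definition.** A link $L$ is *$p$-minimal* if $\Sigma_p(L)$ is a rational homology sphere and
$$\dim\widehat{HF}(\Sigma_p(L),\mathfrak s_0;\mathbb F_p)=1.$$

No condition is imposed on the other spin$^c$ structures. If $K$ and $K'$ are $p$-minimal knots, then so are $-K$ and $K\#K'$.

**Lemma 2.2.** *If $K$ is a $p$-minimal knot with $\sigma_p(K)=0$, then $\phi(K)=0$ for all $\phi\in\mathcal Q_p$.*

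*Proof.* By [Ba, §4],
$$\theta^{(p)}(K)=\max\Big\{0,\ \kappa_p\,j^{(p)}(-K)-\frac{\sigma_p(K)}{2(p-1)}\Big\},$$
where $\kappa_2=1$ and $\kappa_p=2/(p-1)$ for odd $p$. Here $j^{(p)}(K)\ge0$ is the first index at which the sequence of equivariant correction terms of $(\Sigma_p(K),\mathfrak s_0)$ reaches its eventual value.

If $Y$ is an L-space with respect to a given spin$^c$ structure $\mathfrak s$ and the field $\mathbb F_p$, then all equivariant correction terms of $(Y,\mathfrak s)$ equal $d(Y,\mathfrak s)$ [BH, §1]. By the isomorphisms of [LM, KLT], this hypothesis means $\dim\widehat{HF}(Y,\mathfrak s;\mathbb F_p)=1$.

Hence $j^{(p)}(\pm K)=0$, and so $\pm\phi(K)\le\theta^{(p)}(\pm K)=0$. ∎

## 3. The surgery formula

In Sections 3–5, Floer homology and correction terms have coefficients in $\mathbb F_p$.

Let $J$ be a knot in a rational homology sphere $Y$. Let $W:Y\to Y^*$ be the cobordism obtained by attaching a 2-handle along $J$. Let $\Phi\in H_2(W;\mathbb Q)$ be the class of the core, capped off by a rational chain in $Y$. Assume that $\nu=\Phi^2$ is nonzero.

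The extensions to $W$ of a spin$^c$ structure $\mathfrak t$ on $Y^*$ form a sequence $(\mathfrak v_i)_{i\in\mathbb Z}$. We index it so that the numbers
$$s_i=\tfrac12\big(\langle c_1(\mathfrak v_i),\Phi\rangle+\nu\big)$$
satisfy $s_{i+1}=s_i+\nu$. Put $\mathsf B_i=\widehat{HF}(Y,\mathfrak v_i|_Y)$. Let $\mathsf A_i$ be the homology of the usual subquotient $\widehat A_{s_i}$ of $CFK^\infty(Y,J,\mathfrak v_i|_Y)$, with the symmetric rational Alexander grading.

We use the following facts. The first three are from [OS, §§4 and 6], which works over $\mathbb Z$. See [HL] for this indexing and for the gradings.

**(H1)** There are maps $v_i:\mathsf A_i\to\mathsf B_i$ and $h_i:\mathsf A_i\to\mathsf B_{i+1}$ whose sum $\mathsf D:\bigoplus\mathsf A_i\to\bigoplus\mathsf B_i$ satisfies
$$\widehat{HF}(Y^*,\mathfrak t)\cong\ker\mathsf D\oplus\operatorname{coker}\mathsf D.$$
If $\nu<0$, one may truncate to $\bigoplus_{i=-b}^{b}\mathsf A_i\to\bigoplus_{i=-b}^{b+1}\mathsf B_i$ for $b$ large.

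**(H2)** Suppose $\widehat{HFK}(Y,J)$ is supported in Alexander gradings $[-g,g]$. If $s_i>g$, then $v_i$ is an isomorphism and $h_i=0$. If $s_i<-g$, then $h_i$ is an isomorphism and $v_i=0$.

**(H3)** Each $\mathsf A_i$ is $\widehat{HF}$ of a sufficiently large surgery on $J$, in some spin$^c$ structure.

**(H4)** Let $F$ be a properly embedded surface in the exterior of $J$ whose boundary has intersection number $\pm r\ne0$ with the meridian, where $r>0$. Then in (H2) one may take $2g=\chi_-(F)/r+1$. Here $\chi_-$ is Thurston's complexity.

Fact (H4) is the adjunction inequality, which holds with any coefficients; see [Ni] and [NW, §2].

**Lemma 3.1.** *If $|\nu|>2g$ and $\mathfrak v$ is a spin structure on $W$, then $\widehat{HF}(Y,\mathfrak v|_Y)$ and $\widehat{HF}(Y^*,\mathfrak v|_{Y^*})$ have the same dimension.*

*Proof.* Take $\mathfrak v_0=\mathfrak v$. Then $s_i=(2i+1)\nu/2$, so (H2) applies to every $i$. If $\nu>0$, then $\mathsf D$ is surjective with kernel isomorphic to $\mathsf B_0$. If $\nu<0$, then $\mathsf D$ is injective with cokernel $\mathsf B_0$. ∎

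Call a knot in an L-space *simple* if, in every relative spin$^c$ structure, $\mathsf A$ is one-dimensional and at least one of $v,h$ is nonzero.

**Lemma 3.2.** *For a simple knot, $\dim\widehat{HF}(Y^*,\mathfrak t)$ is determined by the two sequences $s_i$ and $d_i=d(Y,\mathfrak v_i|_Y)$.*

*Proof.* The plus versions of $\mathsf A_i$ and $\mathsf B_i$ are single towers. Up to units, the plus versions of $v_i$ and $h_i$ are powers $U^{a_i}$ and $U^{b_i}$. The hat map $v_i$ is nonzero exactly when $a_i=0$, and $h_i$ is nonzero exactly when $b_i=0$.

The map $v_i$ preserves the absolute grading and $h_i$ lowers it by $2s_i$. Therefore
$$b_i-a_i=s_i+\tfrac12(d_{i+1}-d_i).$$
Since $\min(a_i,b_i)=0$, the two sequences determine which of the maps $v_i,h_i$ are nonzero. For a zigzag of one-dimensional spaces, this determines the dimensions of the kernel and cokernel. ∎

## 4. Highly twisted bands

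For a band $\beta$ attached to a link $L$, let $L(\beta,n)$ be the result of band surgery after inserting $n$ right-handed full twists in $\beta$. Negative $n$ means left-handed twists.

**Proposition 4.1.** *Let $L$ be $p$-minimal.*

*(a) There is $n_0$ such that, for $|n|\ge n_0$, the link $L(\beta,n)$ is $p$-minimal and*
$$\sigma_p(L(\beta,n))=\sigma_p(L)+(p-1)\operatorname{sgn}(n).$$

*(b) Let $E\subset S^3\setminus L$ be an embedded disk whose boundary $e$ misses $\beta$. Suppose that, in $\Sigma_p(L)$, every lift of the core of $\beta$ has algebraic intersection zero with every lift of $E$. Then a single $n_0$ works for all the pairs obtained from $(L,\beta)$ by $1/m$-surgery on $e$, where $m\in\mathbb Z$.*

*Proof.* **Step 1: handles.** Let $W(n)$ be the $p$-fold cover of $S^3\times I$ branched along the saddle cobordism from $L$ to $L(\beta,n)$.

Downstairs, the saddle cobordism can be built in two stages. First attach a 1-handle pair $(D^1\times D^3,D^1\times D^1)$ at the feet of $\beta$. Then cancel the four-dimensional 1-handle with a 2-handle disjoint from the surface. Its attaching curve $\gamma$ runs once over the 1-handle and returns along the core of $\beta$. Adding $n$ to the framing of $\gamma$ inserts $n$ right-handed twists in the band.

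The branched cover of $(D^3,D^1)$ is a ball. So $W(n)$ consists of one 1-handle and $p$ two-handles. The latter are attached along the lifts
$$\gamma_1,\dots,\gamma_p\subset Y'=\Sigma_p(L)\#(S^1\times S^2)$$
with framings $\lambda_i+n\mu_i$. Here $\mu_i$ is the meridian, and neither $\gamma_i$ nor the longitude $\lambda_i$ depends on $n$. Each $\gamma_i$ meets the belt sphere $S$ of the 1-handle once, always with the same sign.

Let $Y_k$ be the result of surgery on $\gamma_1,\dots,\gamma_k$. The first 2-handle cancels the 1-handle, so $Y_1=\Sigma_p(L)$. We will show that Lemma 3.1 applies to each cobordism $Y_k\to Y_{k+1}$, for $1\le k<p$.

**Step 2: fixed surfaces.** Each $\gamma_i-\gamma_1$ is rationally null-homologous in $Y'$. So there are an integer $r>0$, rational numbers $a_{ij}$, and properly embedded surfaces $F_2,\dots,F_p$ in the exterior $X$ of $\bigcup\gamma_i$, such that
$$[\partial F_i]=r\Big(\lambda_i-\lambda_1+\sum_j a_{ij}\mu_j\Big).$$
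All implied constants below depend only on $p$, $r$, the $a_{ij}$ and the numbers $\chi_-(F_i)$.

**Step 3: framing and genus.** Assume inductively that $Y_k$ is a rational homology sphere. Let $X_k$ be the exterior of $\gamma_1\cup\dots\cup\gamma_{k+1}$ in $Y'$. Capping off with disks, we regard $F_2,\dots,F_{k+1}$ as surfaces in $X_k$. The punctured sphere $S_k=S\cap X_k$ has $\chi_-(S_k)=k-1$. Orient it so that its boundary is $\sum_{j\le k+1}\mu_j$.

Put $x_{k+1}=1$, and consider the following linear system in $x_1,\dots,x_k,\eta$:
$$\sum_{i=1}^{k+1}x_i=0,\qquad x_j=\eta+\frac1n\sum_{i=2}^{k+1}a_{ij}x_i\quad(1\le j\le k).$$
With $1/n$ replaced by $0$, it has the unique solution $x_j=\eta=-1/k$. So for large $|n|$ it has a rational solution in which $x_1,\dots,x_k,\eta$ all equal $-1/k+O(1/|n|)$. Set
$$\xi=\frac1r\sum_{i=2}^{k+1}x_i[F_i]+n\eta[S_k]\in H_2(X_k,\partial X_k;\mathbb Q).$$

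On the $j$-th boundary torus, for $j\le k$, the boundary of $\xi$ is $x_j(\lambda_j+n\mu_j)$. This is a multiple of the surgery slope. On the last torus the boundary is $\lambda_{k+1}+(-n/k+O(1))\mu_{k+1}$, which is therefore the rational longitude of $\gamma_{k+1}\subset Y_k$. So the next handle has
$$\nu=\frac{k+1}{k}\,n+O(1).$$

By the triangle inequality, the Thurston seminorm of $\xi$ is at most $\frac{k-1}{k}|n|+O(1)$. Take a norm-minimizing surface for an integral multiple of $\xi$, and cap it off with disks in the first $k$ surgery tori. This does not increase $\chi_-$. By (H4), for $\gamma_{k+1}\subset Y_k$ we may take
$$2g\le\frac{k-1}{k}\,|n|+O(1).$$

Thus, for large $|n|$, we have $|\nu|>2g$ and $\operatorname{sgn}\nu=\operatorname{sgn}n$. In particular, $Y_{k+1}$ is a rational homology sphere.

Now apply Lemma 3.1 to each of the $p-1$ handles, using the canonical spin structure on $W(n)$. This shows that $L(\beta,n)$ is $p$-minimal. Each of these handles contributes $\operatorname{sgn}n$ to the signature, which proves (a).

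**Step 4: uniformity.** Under the hypothesis of (b), each lift $e_j$ of $e$ bounds a disk in $Y'$ that has algebraic intersection zero with every $\gamma_i$. So $e_j$ is null-homologous in $X$, and $F_i\cdot e_j=0$. After adding tubes, we may assume that the $F_i$ miss all the $e_j$.

A $1/m$-surgery on $e$ lifts to surgeries on the $e_j$. These take place away from $S$, the $F_i$ and the framed curves $\gamma_i$. They do not change the link type of $L$, since $E\cap L=\emptyset$. Hence the data of Step 2, and therefore $n_0$, can be taken independent of $m$. ∎

**Corollary 4.2.** *If $K$ is a $p$-minimal knot with $\sigma_p(K)=-2(p-1)$, then $\phi(K)=1$ for all $\phi\in\mathcal Q_p$.*

*Proof.* Let $T$ be the boundary of the plumbing of two unknotted annuli with framings $-n_1$ and $-n_2$, where $n_1,n_2\ge1$. For $n_1=n_2=1$ this is the positive trefoil. By (S1) and the genus bound, $\phi(T)=1$ for all $n_1,n_2\geq 1$.

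Choose $n_1$ large and then $n_2$ large. Two applications of Proposition 4.1(a), starting from the unknot, show that $T$ is $p$-minimal with $\sigma_p(T)=-2(p-1)$. Now apply Lemma 2.2 to $K\#-T$. ∎

## 5. The knots and their branched covers

### Construction

Fix $\ell\ge1$. With $b_1,\dots,b_\ell$ the standard generators of the braid group on $\ell+1$ strands, consider the closure of
$$(b_1\cdots b_{\ell-1})\,(b_1\cdots b_\ell)^{\ell+1}.$$
The second factor is a right-handed full twist. The last strand closes to an unknot $O$. The other strands close to the torus knot $C=T(\ell,\ell+1)$, and $O$ is its standard braid axis. Let $D$ be a disk bounded by $O$ that meets $C$ in $\ell$ points, all positively.

Let $A$ be a thin annulus with core $C$ and framing $t$. Put
$$L_t=O\cup\partial A.$$
The two components of $\partial A$ are oppositely oriented.

Write $A=Q\cup\beta$, where $Q$ is a short segment of $A$ disjoint from $D$ and $\beta$ is the remaining band. We vary $t$ by twisting $\beta$. Choose two more bands, disjoint from each other and with interiors disjoint from $D\cup A$:

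- a band $\beta_1$ joining $\partial D$ to $Q\cap\partial A$;
- a small band $\beta_2$ joining the two sides of $Q$, obtained by plumbing a small unknotted, untwisted annulus onto $A$ across $Q$.

Insert $m_1\geq0$ left-handed full twists in $\beta_1$ and $m_2\geq0$ in $\beta_2$. Define
$$L_{t,m_1}=\partial(D\cup A\cup\beta_1),\qquad K_{t,m_1,m_2}=\partial(D\cup A\cup\beta_1\cup\beta_2).$$
The second surface is an immersed ribbon surface of genus one with connected boundary. So $K_{t,m_1,m_2}$ is a knot with $g_4\le1$.

### Primes dividing $\ell$

**Proposition 5.1.** *Suppose $p\mid\ell$. There is $t_p$ such that, for all $t\ge t_p$ and all $m_1$, the link $L_{t,m_1}$ is $p$-minimal with $\sigma_p(L_{t,m_1})=p-1$.*

*Proof.* Start with $t=m_1=0$. The surface $\Delta=D\cup\beta_1\cup Q$ is an embedded disk, and $L_{t,0}=(\partial\Delta)(\beta,t)$.

Let $B$ be a thin ball around the union of $D$ and the adjacent half of $\beta_1$. The sphere $\partial B$ meets $\Delta$ in one arc across $\beta_1$. Remove a small disk around this arc from $\partial B$, and call the remaining disk $E$. Its boundary $e$ encircles $\beta_1$, so $1/m_1$-surgery on $e$ inserts $m_1$ left-handed twists in $\beta_1$.

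The preimage of $S^3\setminus\Delta$ in $\Sigma_p(\partial\Delta)$ consists of $p$ sheets, indexed by $\mathbb Z/p$. Let $E_j$ be the lift of $E$ in sheet $j$.

The core of $\beta$ passes through $B$ exactly $\ell$ times. Each time it enters through $E$, crosses $D$ positively, and leaves through $E$. A lift that is in sheet $k$ thus enters through $E_k$ and leaves through $E_{k+1}$. Up to an overall sign, the lift starting in sheet $i$ has intersection number with $E_j$ equal to
$$\sum_{k=i}^{i+\ell-1}(\delta_{k+1,j}-\delta_{k,j})=\delta_{i+\ell,j}-\delta_{i,j},$$
where indices are taken mod $p$. This is zero because $p\mid\ell$. Proposition 4.1(b), applied to the unknot $\partial\Delta$, gives the result. ∎

### Primes not dividing $\ell$

The Seifert piece in the next proof is of the kind studied as a Floer homology solid torus in [BGW, HaW]. We give a direct argument that keeps track of the spin structure and works over $\mathbb F_p$.

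**Proposition 5.2.** *If $p\nmid\ell$ and $t\ge\ell(\ell+1)$, then $L_t$ is $p$-minimal and $\sigma_p(L_t)=0$.*

*Proof.* Put $Y=\Sigma_p(L_t)$.

**Step 1: a rational homology cobordism.** Identify a tubular neighborhood $V$ of $C$ with $S^1\times D^2$, so that $A$ is the product of $S^1$ with an arc.

In $\Sigma_p(O)=S^3$, the preimage of $C$ is the torus knot $\widetilde C=T(\ell,p(\ell+1))$. Let $M$ be its exterior. The torus framing $\ell(\ell+1)$ of $C$ lifts to the torus framing $p\ell(\ell+1)$, and each additional twist lifts to $p$ twists. So the preimage $\gamma\subset\partial M$ of a circle $S^1\times\{\mathrm{pt}\}\subset\partial V$ has slope $pt$.

Push the interior of $A$ from $V\times\{1\}$ into $V\times I$. Together with $O\times I$, this gives a cobordism from $O$ to $L_t$. Its branched cover is a spin cobordism
$$R=(M\times I)\cup G:\ S^3\to Y,$$
where $G$ is the preimage of $V\times I$.

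The manifold $G$ fibers over $S^1$. Its fiber is the cover of a 3-ball branched along an unknotted arc, which is a 3-ball. The preimage $G_0$ of $V\times\{0\}$ is a solid torus whose core maps to $S^1$ with degree $p$. By excision,
$$H_*(R,S^3;\mathbb Q)\cong H_*(G,G_0;\mathbb Q)=0.$$
So $R$ is a rational homology cobordism, $Y$ is a rational homology sphere, and $\sigma_p(L_t)=0$.

**Step 2: surgery along $\gamma\times I$.** Give $\gamma$ the framing induced by $\partial M$, and push it slightly into $M$. Surgery on $\gamma\times I\subset R$ yields a cobordism
$$R':Z\to Z',\qquad Z=S^3_{pt}(\widetilde C).$$
By the same excision, $R'$ is a rational homology cobordism. Let $J\subset Z$ and $J'\subset Z'$ be the dual knots.

We have $Y=M\cup G_1$, where $G_1$ is the preimage of $V\times\{1\}$. It is Seifert fibered over a disk, with two exceptional fibers of order $p$ and with regular fiber $\gamma$. Thus the exterior of $\gamma$ in $Y$ consists of $M$ and two solid tori, glued along annuli whose cores are parallel to $\gamma$. Filling along that slope gives
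$$(Z',J')=(Z,J)\#(\Lambda_1,C_1)\#(\Lambda_2,C_2), \tag{5.1}$$
where each $\Lambda_i$ is a lens space of order $p$ and $C_i$ is the core of a Heegaard solid torus.

Let $W:Z\to S^3$ and $W':Z'\to Y$ be the 2-handle cobordisms that undo the surgeries. Sliding the handle along the product region gives
$$W\cup R\cong R'\cup W'. \tag{5.2}$$
This identifies the two rational classes $\Phi$. Both have square $\nu=-1/(pt)$.

**Step 3: $J$ and $J'$ are simple.** Positive surgeries on the torus knot $\widetilde C$ with slope greater than $2g(\widetilde C)-1$ are L-spaces [OS]. Since $pt\ge p\ell(\ell+1)>2g(\widetilde C)-1$, the manifold $Z$ is an L-space. So are all sufficiently large surgeries on $J$, because they are surgeries on $\widetilde C$ with slopes tending to $pt$. By (H3), every group $\mathsf A$ of $J$ is one-dimensional.

The sphere $S^3$ has only one spin$^c$ structure, so all these groups occur in the single mapping cone for $W$. Since $\nu<0$, the truncated cone has one more $\mathsf B$ than $\mathsf A$. Its homology is one-dimensional, so $\mathsf D$ is injective. Hence $v_i$ and $h_i$ never both vanish, and $J$ is simple.

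The knot complex of $C_i$ has one generator in each spin$^c$ structure. By (5.1) and the Künneth formula [OS, §5], the filtered complex of $J'$ in any relative spin$^c$ structure agrees with that of $J$ in some relative spin$^c$ structure. Also, $Z'$ is an L-space. So $J'$ is simple.

**Step 4: comparing the cones.** Let $(\mathfrak v_i)$ be the spin$^c$ structures on $W$. Glue each to the canonical spin structure on $R$, and restrict the result to $W'$ using (5.2). We obtain extensions $\mathfrak v_i'$ of $\mathfrak s_0\in\operatorname{Spin}^c(Y)$ with
$$\langle c_1(\mathfrak v_i'),\Phi\rangle=\langle c_1(\mathfrak v_i),\Phi\rangle.$$
Successive values differ by $2\nu$, so the $\mathfrak v'_i$ are all the extensions of $\mathfrak s_0$, and the two sequences $s_i$ agree.

Since $R'$ is a rational homology cobordism, we also have $d(Z',\mathfrak v_i'|_{Z'})=d(Z,\mathfrak v_i|_Z)$. Lemma 3.2 now gives
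$$\dim\widehat{HF}(Y,\mathfrak s_0)=\dim\widehat{HF}(S^3)=1.\qquad∎$$

## 6. The invariants in $\mathcal F$ vanish

**Proposition 6.1.** *There is $t_*$, depending only on $\ell$, such that $f(K_{t,m_1,m_2})=0$ for all $f\in\mathcal F$, all $t\ge t_*$ and all $m_1,m_2\ge0$.*

Write $K=K_{t,m_1,m_2}$. When $m_2=0$, we can compress the ribbon surface along the core of the small plumbed annulus. This gives a ribbon disk. By (S1), it follows that
$$f(K)\ge0$$
for all $m_2\ge0$ and every slice-torus invariant $f$. It remains to prove $f(K)\le0$ for $f\in\mathcal F$.

### 6.1. The invariants $\tau$, $\tau^\#$ and $\tilde s$

As in [ISST, Lemma 2.1], we use the following known implications.

- If $\tau(K)>0$, then $d(S^3_1(K))<0$ [HoW].
- If $\tau^\#(K)>0$ or $\tilde s(K)>0$, then the instanton Frøyshov invariant of $S^3_1(K)$ is negative ([BS, Proposition 9.2] and [DISST, Theorem 1.5]).

So all three invariants are at most zero if $S^3_1(K)$ bounds an integer homology ball.

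Take $t=\ell^2$. Let $a$ be the axis of the $(\ell+1)$-strand braid of Section 5, chosen disjoint from the bands. Then $\operatorname{lk}(a,K)=1+\ell-\ell=1$.

A left-handed full twist along $a$ turns $O\cup C$ into an unlink and lowers the framing of $A$ by $\ell^2$. It therefore turns $L_t$ into the three-component unlink, and $K$ into a ribbon knot $K_0$. Hence $S^3_1(K)$ is surgery on $K_0\cup a$ with framings $(0,-1)$.

The exterior of a ribbon disk for $K_0$ is a homology $S^1\times B^3$ with boundary $S^3_0(K_0)$, and $a$ generates its first homology. Attaching the $(-1)$-framed 2-handle along $a$ gives an integer homology ball bounded by $S^3_1(K)$.

Thus $f(K)\le0$ for these three invariants when $t=\ell^2$. By (S1), the same holds for all $t\ge\ell^2$.

### 6.2. The invariants $s_{\partial w,\alpha}$ and $\widetilde{ss}_c$

We treat both families together, using a reduced link homology $\mathcal H$ over a graded ring $\Bbbk[H]$.

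- For $s_{\partial w,\alpha}$, where $\partial w=\prod_{i=1}^N(x-\alpha_i)$, take $\Bbbk=\mathbb C$. Use equivariant $\mathfrak{sl}_N$ homology [Kr2] with potential $\omega(x)=\prod(x-\alpha_iH)$, reduced at the root $\alpha H$. Setting $H=1$ gives the filtered theory of [LL].
- For $\widetilde{ss}_c$, take $\Bbbk=\mathbb Z$ and $N=2$. Use reduced Bar-Natan homology, with $\omega(x)=x(x-H)$.

Positive crossings contribute homological degrees $0$ and $1$. We normalize the quantum grading so that $\deg x=\deg H=-2$; this is the negative of the grading in [LL]. The base point lies on $O$. Any other point of the link gives an action of a variable $y$ of degree $-2$.

We use four standard facts.

**(K1)** The homology of the two-component unlink is $\Bbbk[H][y]/(\omega(y))$, where $y$ acts on the unmarked component. It lies in homological degree $0$, and the generator $1$ has quantum degree $N-1$.

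**(K2)** Suppose a diagram contains a full twist of two oppositely oriented strands, with both crossings positive. Its complex is homotopy equivalent to the total complex of
$$q^{N-1}\mathsf C(L^{\mathrm{cut}})\longrightarrow q^{N+1}\mathsf C(L^{\mathrm{cut}})\longrightarrow q^{2N}\mathsf C(L^{\mathrm{untw}}),$$
with the three terms shifted in homological degree by $0,1,2$. Here $L^{\mathrm{untw}}$ has the twist removed, and $L^{\mathrm{cut}}$ has it replaced by a cup and a cap. The equivalence is local, so it commutes with actions at points outside the twist.

**(K3)** After inverting $H$, the homology has a basis indexed by colorings of the components by the $N$ roots, with the color of the marked component fixed. The point actions are diagonal in this basis. Up to sign, the homological degree of a coloring is twice the sum of the linking numbers between differently colored components.

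**(K4)** A fusion of a link to a knot along $k$ bands induces a map of quantum degree $-k(N-1)$. After inverting $H$, it sends the constant coloring to a generator and all other colorings to zero.

Fact (K2) is Krasner's theorem [Kr1]. See [Lo2, Theorem 2.1] and [LL] for deformed potentials; in Bar-Natan's theory it follows by delooping and one Gaussian elimination [BN]. Facts (K3) and (K4) are the Lee–Gornik description of deformed homology and its behavior under cobordisms; see [Lo1, Wu, LL, SS].

Let bars denote mirror images. Let $n_-$ be the number of negative crossings in a fixed diagram of $\overline{L_0}$. This number depends only on $\ell$.

**Lemma 6.2.** *If $t>n_-$, there is a class of quantum degree $0$ in $\mathcal H^0(\overline K)$ that generates $H^{-1}\mathcal H(\overline K)$ over $\Bbbk[H^{\pm1}]$.*

*Proof.* Apply (K2) to a twist in the annulus of $\overline{L_t}$. Removing the twist gives $\overline{L_{t-1}}$. Cutting the annulus turns it into a disk disjoint from $O$, so $L^{\mathrm{cut}}$ is the two-component unlink.

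Let $u_t$ be the lowest homological degree in which $\mathcal H(\overline{L_t})$ is nonzero. We have $u_0\ge-n_-$. By (K1) and (K2),
$$u_t\ge\min(0,u_{t-1}+2).$$
So $u_{t-1}\ge0$ when $t>n_-$. The last term of (K2) then has no homology in degrees at most $1$. Therefore
$$\mathcal H^0(\overline{L_t})\cong\ker\big(\partial:q^{N-1}\mathcal H(L^{\mathrm{cut}})\to q^{N+1}\mathcal H(L^{\mathrm{cut}})\big),$$
compatibly with the action of $y$ at a point of $\partial A$.

There are $N$ colorings that give the two components of $\partial A$ the same color. They all have homological degree $0$, since $\operatorname{lk}(O,\partial A)=0$. So $\ker\partial$ has rank at least $N$. The source and target of $\partial$ are free of rank $N$, and hence $\partial=0$.

By (K1), $\mathcal H^0(\overline{L_t})$ is thus generated over $\Bbbk[H][y]$ by a single class $z$ of quantum degree $2(N-1)$.

Invert $H$. Since $y$ acts diagonally and $z$ is a generator, the coefficient of the constant coloring in $z$ is a unit. Now apply (K4) to the two bands $\beta_1,\beta_2$. The image of $z$ has quantum degree $0$ and generates $H^{-1}\mathcal H(\overline K)$. ∎

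Let $z'$ be the class given by Lemma 6.2.

In the $\mathfrak{sl}_N$ case, set $H=1$ in a homogeneous cycle representing $z'$. The resulting cycle generates the reduced deformed homology, and all its terms have quantum degree at least $0$. So $s_{\partial w,\alpha}(\overline K)\ge0$.

In the Bar-Natan case, take a diagram of $\overline K$ with writhe $\mathrm{wr}$ and $r$ Seifert circles, and write $\mathrm{wr}-r+1=-2k$. In our normalization, $\widetilde{ss}_c(\overline K)=\tilde d_c-k$, where $\tilde d_c\ge0$ is the $c$-divisibility of the reduced Lee class modulo torsion [SS]. This is nonnegative if $k\le0$.

Suppose $k>0$. Over $\mathbb Z[H]$, the Lee class has quantum degree $-2k$ and generates the localized homology. So it equals $\pm H^kz'$ modulo $H$-torsion. Specializing $H$ to $c$ gives $\tilde d_c\ge k$. Again $\widetilde{ss}_c(\overline K)\ge0$.

In both cases $f(K)=-f(\overline K)\le0$. This proves Proposition 6.1, with $t_*=\max(\ell^2,n_-+1)$. ∎

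## 7. Proofs of the main results

**Proof of Theorem A.** Put $\ell=\prod_{p\in P_0}p$, with $\ell=1$ if $P_0$ is empty. Choose the parameters in the following order.

*First choose $t$* at least as large as $t_*$, $\ell(\ell+1)$, and the numbers $t_p$ of Proposition 5.1 for $p\in P_0$. By Proposition 5.2, for each $p\in P_1$ the link $L_t$ is $p$-minimal with $\sigma_p=0$.

*Next choose $m_1$* large. By Proposition 4.1(a), for each $p\in P_1$ the link $L_{t,m_1}$ is $p$-minimal with $\sigma_p=-(p-1)$. Proposition 5.1 holds for every $m_1$. So for each $p\in P_0$ the same link is $p$-minimal with $\sigma_p=p-1$.

*Finally choose $m_2$* large. By Proposition 4.1(a), the knot $K=K_{t,m_1,m_2}$ is $p$-minimal for all $p\in P_0\cup P_1$, and
$$\sigma_p(K)=\begin{cases}0,&p\in P_0,\\-2(p-1),&p\in P_1.\end{cases}$$

Now (1) is Proposition 6.1, (2) is Lemma 2.2, and (3) is Corollary 4.2.

For the topologically slice version we use a device from [Le2]. By [BF], $K$ is topologically concordant to a strongly quasipositive knot $K^+$, say of genus $g$. Let $\mathrm{Wh}$ be the positive untwisted Whitehead double of the positive trefoil. It is strongly quasipositive of genus one, and it is topologically slice by Freedman's theorem. The knot
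$$K\ \#\ (-K^+)\ \#\ g\,\mathrm{Wh}$$
is topologically slice. By (S2), every slice-torus invariant takes the same value on it as on $K$. ∎

**Proof of Corollary B.** Put $\phi_2=q_M$, and suppose $\sum_{p\in P}a_p\phi_p\in\mathcal V$ for a finite set of primes $P$. Fix $p\in P$. Evaluate this sum on the topologically slice knot of Theorem A with $P_1=\{p\}$ and $P_0=P\setminus\{p\}$. Every element of $\mathcal V$ vanishes on that knot, so $a_p=0$. ∎

**Proof of Corollary C.** Choose $\phi_p\in\mathcal Q_p$ for each prime $p$. Let $K_p$ be the topologically slice knot of Theorem A for $P_1=\{p\}$ and $P_0$ the set of primes less than $p$.

Consider a nontrivial finite combination $x=\sum n_pK_p$, and let $p$ be the least prime with $n_p\ne0$. Then $\phi_p(x)=n_p\ne0$, while $f(x)=0$ for all $f\in\mathcal F$. So the $K_p$ freely generate a subgroup of the required kind. Since $\phi_p(x)\ne\tau(x)$, the class $x$ is not squeezed. ∎
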